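# Sparse affine rules are fully optimal in robust production–inventory planning, with an exact sparsity bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Sturt proved that the robust production–inventory problem of Ben-Tal, Goryashko, Guslitzer and Nemirovski has a best affine decision rule with at most $2+8E+10T+6E(T-\delta)$ nonzero coefficients. Here $E$ is the number of factories, $T$ the horizon and $\delta$ the shortest lead time. We determine the exact worst-case number for every horizon and every vector of lead times. Without lead times it is $(2E+1)T-E-2$. The sparse rule we construct is optimal among all nonanticipative policies, affine or not, and is obtained from one explicit linear program of linear size. For budget uncertainty with budget $\Gamma$, we show that the worst-case number is $\frac E2(T^2-\Gamma^2)+O(ET)$. This answers a question of Lu and Sturt and corrects their bound for that case.

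## 1. Introduction

### 1.1 The problem

We use the model of [1], with lead times as in [2]. Write $[T]=\{1,\dots,T\}$. The demand vector $d$ lies in the box

$$\mathcal B=\prod_{s=1}^T[\underline d_s,\bar d_s],\qquad \Delta_s:=\bar d_s-\underline d_s>0 .$$

In period $t$, factory $e\in[E]$ produces $x_{te}$, which reaches the warehouse in period $t+\delta_e$. A *policy* specifies each $x_{te}$ as an arbitrary function of $d_1,\dots,d_{t-1}$. With initial stock $v$, the inventory at the end of period $t$ is

$$I_t(d)=v+\sum_{e}\sum_{\ell\le t-\delta_e}x_{\ell e}(d)-\sum_{s\le t}d_s .$$

A policy is *feasible* if, for all $d\in\mathcal B$ and all $t,e$,

$$0\le x_{te}(d)\le p_{te},\qquad \sum_{\ell=1}^T x_{\ell e}(d)\le Q_e,\qquad V_{\min}\le I_t(d)\le V_{\max}.$$

Its cost is $\sup_{d\in\mathcal B}\sum_{t,e}c_{te}x_{te}(d)$. The data $p,Q,c$ are nonnegative.

An *affine rule*, or linear decision rule, has the form $x_{te}(d)=y_{te0}+\sum_{s<t}y_{tes}d_s$. It has $ET(T+1)/2$ coefficients. As in [2], $\|y\|_0$ counts the nonzero ones, intercepts included. Our $d_s$ is $\zeta_{s+1}$ in [2].

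A factory with $\delta_e\ge T$ never delivers and can be deleted, so we assume $\delta_e\le T-1$ for all $e$. Put

$$\delta=\min_e\delta_e,\qquad N=\sum_e(T-\delta_e).$$

Thus $N$ is the number of orders that arrive within the horizon. We also assume $\delta\le T-2$. Otherwise only first-period orders arrive and the problem is static.

### 1.2 Previous results

**Sparsity.** The best bound I know of is due to Lu and Sturt [2, Theorem 1]. If $c>0$ and a feasible affine rule exists, then some rule that is optimal *among affine rules* satisfies

$$\|y\|_0\le 2+8E+10T+6E(T-\delta). \tag{1}$$

Their proof counts active constraints at an extreme point. It does not identify the support, which they find by an iterative active-set method. They also state a bound for budget uncertainty sets close to the box, and ask whether sparsity persists for smaller budgets [2, §6].

**Optimality among all policies.** Bertsimas, Iancu and Parrilo [3] proved that affine rules are optimal for a scalar state with one interval-constrained control per period. This covers the present model when there is one factory, no lead time and no cumulative capacity $Q_e$. They allow convex inventory costs, and in that generality the result can fail once cumulative capacities are added.

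Iancu, Sharma and Sviridenko [4] give conditions for affine optimality based on supermodularity. More recent results concern two-stage problems [5] and distributionally robust control with decomposable action sets [6]. I know of no earlier result giving affine optimality for the full model above.

### 1.3 New results

Define

$$S=2N-E+T-\delta-2 .$$

**Theorem 1 (full optimality and sparsity).** Suppose that some feasible policy exists. Then there is an affine rule that is optimal among all feasible policies and satisfies $\|y\|_0\le S$. Its slopes are nonnegative, and each order depends on a window of consecutive demands.

The rule is obtained by solving one explicit linear program with $O(N+T)$ variables, constraints and nonzero entries, followed by $O(N+T)$ arithmetic operations.

**Theorem 2 (the bound is exact).** For all $E$, $T$ and lead times as above, there is a feasible instance with nonnegative demands and $c\equiv1$ in which every feasible affine rule satisfies $\|y\|_0\ge S$.

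Since $S\le(2E+1)(T-\delta)-E-2$, the number $S$ is always less than one third of (1). For the benchmark of [1], with $E=3$, $T=24$ and no lead times, the bound falls from 698 to 163, out of 900 coefficients.

With unequal lead times the improvement factor is unbounded. If $\delta_1=0$ and all other lead times equal $T-1$, then $S=3T+E-4$, while (1) exceeds $6ET$.

The optimality and sparsity statements also extend to arbitrary nondecreasing production costs, such as setup costs, and to several products sharing resources (Corollary 6).

For the last result, take zero lead times and an integer $\Gamma$ with $1\le\Gamma\le T-1$. Put $z_s=(d_s-\underline d_s)/\Delta_s$, and replace $\mathcal B$ by

$$\mathcal B_\Gamma=\Big\{d\in\mathcal B:\ \sum_s z_s\le\Gamma\Big\}.$$

This is the budget set of [2, §6], whose parameter $k$ equals $T-\Gamma$. For each instance that has a feasible affine rule, take the least $\|y\|_0$ among its best affine rules. Let $S_\Gamma(E,T)$ be the maximum of this number over all such instances.

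**Theorem 3 (budget sets).**

$$E\sum_{t=\Gamma+2}^{T-1}(t-1)\ \le\ S_\Gamma(E,T)\ \le\ E\sum_{t=\Gamma+2}^{T}t+5(E+1)(\Gamma+1).$$

Hence $S_\Gamma(E,T)=\frac E2(T^2-\Gamma^2)+O(ET)$, with an absolute implied constant.

So an $O(ET)$ guarantee holds exactly when $T-\Gamma$ stays bounded. When $\Gamma=o(T)$, a $1-o(1)$ fraction of all coefficients can be forced to be nonzero. This answers the question of [2] in the negative.

## 2. Every policy is dominated by a sparse affine rule

Record what a given policy orders when every demand is maximal. We will keep that plan, and respond to lower demand only by cancelling parts of it. The main step is to show that an affine, first-in-first-out cancellation scheme always keeps the inventory within its bounds.

We work in a slightly more general setting. Let $J$ be a set of $N$ orders. Order $j$ arrives in period $a_j\in[T]$ and may depend on the first $k_j$ demands, where $0\le k_j\le a_j$. Define

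$$A_t=\{j:a_j\le t\},\qquad R_k=\{j:k_j\le k\},\qquad n=|\{j:k_j\ge1\}|,\qquad m=\max_j k_j .$$

Note that $A_t\subseteq R_t$. For a vector $b$ and a set $A\subseteq J$, write $b(A)=\sum_{j\in A}b_j$. Put

$$\bar D_t=\sum_{s\le t}\bar d_s,\qquad \underline D_t=\sum_{s\le t}\underline d_s,\qquad H_t=\bar D_t-\underline D_t ,$$

so that $0=H_0<H_1<\dots<H_T$.

Given bounds $L_t,U_t$, call a policy *admissible* if, for all $d\in\mathcal B$ and $t\in[T]$,

$$x(d)\ge0,\qquad L_t\le I_t(d):=v+\sum_{j\in A_t}x_j(d)-\sum_{s\le t}d_s\le U_t .$$

Capacities and costs play no role in this section.

**Theorem 4.** For $b\in\mathbb R^J_{\ge0}$, the following are equivalent.

**(i)** Some admissible policy satisfies $x(\bar d)=b$.

**(ii)** For all $t\in[T]$,

$$v+b(A_t)-\bar D_t\ge L_t, \tag{2}$$

$$v+b(A_t\cap R_k)-H_k-\underline D_t\le U_t\qquad(0\le k\le t). \tag{3}$$

**(iii)** Condition (2) holds for all $t$, and some $g\in\mathbb R^J$ satisfies

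$$0\le g\le b,\qquad g(R_k)\le H_k\quad(0\le k\le T), \tag{4}$$

$$v+b(A_t)-g(A_t)-\underline D_t\le U_t\quad(t\in[T]). \tag{5}$$

**(iv)** Some admissible affine rule satisfies $x(\bar d)=b$ and $x(d)\le b$ on $\mathcal B$. Its slopes are nonnegative, at most $\max(n+m-1,0)$ of them are nonzero, and each order depends on a window of consecutive demands.

*Proof.* The implication (iv)⇒(i) is trivial.

**(i)⇒(ii).** Inequality (2) says that $I_t(\bar d)\ge L_t$. For (3), consider the scenario

$$d^k=(\bar d_1,\dots,\bar d_k,\underline d_{k+1},\dots,\underline d_T).$$

An order $j\in R_k$ cannot distinguish $d^k$ from $\bar d$, so $x_j(d^k)=b_j$. All other orders are nonnegative. The cumulative demand through period $t\ge k$ is $\underline D_t+H_k$. Hence the left side of (3) is at most $I_t(d^k)\le U_t$.

**(ii)⇒(iii).** We use the polymatroid greedy algorithm of Edmonds [7] and verify it directly. Start with $g=0$ and process the orders by nondecreasing *arrival time*. When processing $j$, raise $g_j$ as far as (4) allows. The final vector satisfies (4).

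Fix $t$. Let $g^t$ be the vector at the moment when exactly the orders in $A_t$ have been processed. It equals the final $g$ on $A_t$ and is zero elsewhere. Let $k$ be the largest index with $g^t(R_k)=H_k$. Such an index exists because equality holds at $k=0$.

We have $k\le t$. Indeed, $g^t$ is supported in $R_t$, so for $k'>t$,

$$g^t(R_{k'})=g^t(R_t)\le H_t<H_{k'} .$$

Next, $g_j=b_j$ for every $j\in A_t\setminus R_k$. Otherwise the increase of $g_j$ was stopped by a constraint $g(R_{k'})\le H_{k'}$ with $k'\ge k_j>k$. That constraint is still tight at $g^t$, contradicting the choice of $k$.

Therefore $g(A_t)=H_k+b(A_t\setminus R_k)$, that is,

$$b(A_t)-g(A_t)=b(A_t\cap R_k)-H_k .$$

Inequality (3) for this pair $(k,t)$ now gives (5).

**(iii)⇒(iv).** We use the northwest-corner rule for transportation problems. Number the orders $1,\dots,N$ by nondecreasing $k_j$. This ordering may differ from the one used above. Put $G_0=0$ and $G_j=g_1+\dots+g_j$, and let

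$$w_{js}=\text{length of }\ (G_{j-1},G_j]\cap(H_{s-1},H_s].$$

By (4), $G_j\le g(R_{k_j})\le H_{k_j}$. Consequently

$$w_{js}=0\ \text{ for }s>k_j,\qquad \sum_s w_{js}=g_j,\qquad \sum_j w_{js}\le\Delta_s. \tag{6}$$

Define

$$x_j(d)=b_j-\sum_s w_{js}\theta_s,\qquad \theta_s=\frac{\bar d_s-d_s}{\Delta_s}\in[0,1]. \tag{7}$$

By (6), $x_j$ depends only on the first $k_j$ demands, and

$$0\le b_j-g_j\le x_j(d)\le b_j .$$

Also $x(\bar d)=b$ and $x(\underline d)=b-g$. Since $k_j\le t$ for $j\in A_t$,

$$I_t(d)=I_t(\bar d)+\sum_{s\le t}\Big(\Delta_s-\sum_{j\in A_t}w_{js}\Big)\theta_s .$$

Each bracket is nonnegative by (6), so $I_t(\bar d)\le I_t(d)\le I_t(\underline d)$. The left end is at least $L_t$ by (2), and the right end is at most $U_t$ by (5). The rule is therefore admissible.

Its slopes are $w_{js}/\Delta_s\ge0$. For fixed $j$, the indices $s$ with $w_{js}>0$ are consecutive.

It remains to count the nonzero slopes. If $G_N=0$ there are none. Otherwise, note that $g$ vanishes on $R_0$ and that $G_N\le H_m$. So the open interval $(0,G_N)$ contains at most $n-1$ distinct points $G_j$ and at most $m-1$ points $H_s$. These points cut it into at most $n+m-1$ cells, and the cells correspond bijectively to the pairs $(j,s)$ with $w_{js}>0$. ∎

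## 3. Proof of Theorem 1, and two consequences

Apply Theorem 4 with

$$J=\{(t,e):t+\delta_e\le T\},\quad k_{(t,e)}=t-1,\quad a_{(t,e)}=t+\delta_e,\quad L_t=V_{\min},\quad U_t=V_{\max}.$$

Then $|J|=N$, $n=N-E$ and $m=T-\delta-1\ge1$. In particular,

$$S=N+(n+m-1). \tag{8}$$

Consider the linear program

$$
\begin{aligned}
\min_{b,g\in\mathbb R^J}\quad&\sum_{j\in J}c_jb_j\\
\text{subject to}\quad&\text{(2), (4), (5)},\\
&b_j\le p_j\quad(j\in J),\qquad \sum_{t:(t,e)\in J}b_{te}\le Q_e\quad(e\in[E]).
\end{aligned}\tag{LP}
$$

Take any feasible policy, and let $b$ be the restriction of $x(\bar d)$ to $J$. This vector satisfies the capacity constraints. By (i)⇒(iii), it extends to a feasible point $(b,g)$ of (LP). Since $c\ge0$ and $x\ge0$, the objective value of this point is at most the cost of the policy.

Thus (LP) is feasible, and its value is a lower bound on the cost of every feasible policy. Its feasible region is compact, so it has an optimal solution $(b,g)$.

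From this solution form the rule (7), and set the orders outside $J$ to zero. The rule is admissible. Since $0\le x(d)\le b$ on $J$, it satisfies all capacity constraints and costs at most $\sum_jc_jb_j$. It is therefore optimal among all feasible policies. It has at most $N$ nonzero intercepts and $n+m-1$ nonzero slopes, so $\|y\|_0\le S$ by (8).

For the size of (LP), introduce the running sums $b(A_t)$, $g(A_t)$ and $g(R_k)$ as variables, each defined from its predecessor. Every variable then occurs in a bounded number of constraints, and the total size is $O(N+T)$. The nonzero $w_{js}$ are found by merging the two sorted lists $(G_j)$ and $(H_s)$. This step and the computation of the intercepts take $O(N+T)$ operations. ∎

In the original model of [1], the linear program simplifies further.

**Corollary 5.** Suppose that all lead times are zero and $\underline d\ge0$. Then the robust optimal value equals the value of the deterministic problem with demand $\bar d$ and inventory bounds

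$$V_{\min}\le I_t\le V_{\max}-\Delta_t .$$

This is a minimum-cost flow problem on $E+T+1$ nodes.

*Proof.* By Theorem 4, we may replace (4) and (5) in (LP) by (3). For $k<t$ we have $A_t\cap R_k=A_{k+1}$. Since $\underline d\ge0$, the strongest of these inequalities for a fixed $k$ is the one with $t=k+1$. It reads

$$v+b(A_t)-\bar D_t\le V_{\max}-\Delta_t ,$$

and it also implies (3) for $k=t$.

The network has a root, one node per factory and one node per period. Arcs from the root to the factories carry total production. Arcs from factories to periods carry $b_{te}$. An arc from period $t$ to period $t+1$ carries $I_t$, with the last such arc returning to the root. ∎

For $E=50$ and $T=240$ this network has 291 nodes and 12,290 arcs. The robust counterpart reported in [2, §5] for the same size has more than 13 million variables.

**Corollary 6.** Replace the linear cost and the capacity constraints by any coordinatewise nondecreasing function $F:\mathbb R^J_{\ge0}\to\mathbb R\cup\{+\infty\}$. For every admissible policy $x$ there is an admissible affine rule $x'$ with at most $S$ nonzero coefficients and

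$$\sup_d F(x'(d))\le\sup_dF(x(d)).$$

The same holds for several products, each with its own inventory bounds and demand box, coupled through one nondecreasing $F$. Each product's rule then uses only that product's demands, and the bounds $S$ add over the products.

*Proof.* Theorem 4 gives a rule with $x'(d)\le x(\bar d)$ for all $d$, so $F(x'(d))\le F(x(\bar d))$.

For several products, fix one product and set the demands of all others to their maxima. This gives an admissible single-product policy, to which Theorem 4 applies. Doing so for each product gives a joint rule that again satisfies $x'(d)\le x(\bar d)$. ∎

No convexity or continuity is required of $F$. It can include setup costs, concave costs and shared resource limits. The corollary does not cover holding or backlog costs.

## 4. Proof of Theorem 2

Keep $J$, $n$ and $m$ as in Section 3, and note that $n\ge m\ge1$. We construct an instance in which the slopes of any feasible affine rule must solve a nondegenerate transportation problem.

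**The instance.** Set $p_{te}=c_{te}=1$ and $Q_e=T$. Let $\underline d_1=1$ and $\underline d_s=0$ for $s\ge2$. The widths of the demand intervals are

$$\Delta_1=n-1+\tfrac1m,\qquad \Delta_s=\tfrac1m\ \ (2\le s\le m),\qquad \Delta_s=1\ \ (m<s<T),\qquad \Delta_T=N .$$

Put $V=N+\delta$, $V_{\min}=0$, $V_{\max}=V$ and $v=V-E+1$. Then

$$H_m=n,\qquad H_T-H_m=V,\qquad v-\bar D_T=-N,\qquad v-\underline D_t=V-E\quad(t\in[T]). \tag{9}$$

**Feasibility.** Take $b_j=1$ for all $j\in J$. Take $g_j=1$ if $k_j\ge1$, and $g_j=0$ otherwise. We check Theorem 4(iii).

- Condition (2) holds with equality at $t=T$. For $t<T$ it holds because $v-\bar D_t\ge v-\bar D_T+\bar d_T=0$.
- In (4), $g(R_0)=0$. For $1\le k<m$ we have $g(R_k)\le n-1\le H_k$. For $k\ge m$ we have $g(R_k)=n\le H_k$.
- Condition (5) follows from (9) and $b(A_t)-g(A_t)\le E$.

The resulting rule is bounded by $b$, so it also meets the capacity constraints.

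**Structure of a feasible affine rule.** Let $x$ be any feasible affine rule. By (9), the inequality $I_T(\bar d)\ge0$ gives $\sum_{j\in J}x_j(\bar d)\ge N$. Hence $x_j(\bar d)=1$ for all $j\in J$. In particular, the $E$ first-period orders are identically 1.

Likewise, $I_T(\underline d)\le V$ gives $\sum_{j\in J}x_j(\underline d)\le E$. So the other $n$ orders in $J$ vanish at $\underline d$. With $z_s=(d_s-\underline d_s)/\Delta_s$, each of these $n$ orders has the form

$$x_j=\sum_{s=1}^m w_{js}z_s,\qquad w_{js}\ge0,\qquad \sum_{s=1}^m w_{js}=1 . \tag{10}$$

The signs follow from $x_j\ge0$ on $\mathcal B$.

The difference between the maximum and the minimum of $I_T$ on $\mathcal B$ is

$$\sum_{s\le m}\Big|\sum_jw_{js}-\Delta_s\Big|+(H_T-H_m).$$

It is at most $V=H_T-H_m$. Hence

$$\sum_jw_{js}=\Delta_s\qquad(s\le m). \tag{11}$$

**Counting slopes.** Form the bipartite graph on these $n$ orders and the demands $1,\dots,m$, with an edge of weight $w_{js}$ whenever $w_{js}>0$. Consider a component containing $\beta\ge1$ demand vertices.

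By (10), its total weight is an integer. By (11), its total weight is congruent to $\beta/m$ modulo 1. Thus $\beta=m$. No order vertex is isolated, so the graph is connected and has at least $n+m-1$ edges.

**Counting intercepts.** By (10) and (11),

$$w_{j1}\ge1-\sum_{s=2}^m\Delta_s=\frac1m>0 .$$

The intercept of the order (10), that is, its value at $d=0$, is therefore $-w_{j1}/\Delta_1\ne0$. The first-period orders have intercept 1. So all $N$ orders in $J$ have nonzero intercepts.

Together, $\|y\|_0\ge N+n+m-1=S$. ∎

## 5. Proof of Theorem 3

### 5.1 Lower bound

The lower bound is an empty sum if $\Gamma\ge T-2$, so assume $\Gamma\le T-3$.

**The instance.** Let $\mathcal T=\{\Gamma+2,\dots,T-1\}$, and call an order $(t,e)$ *active* if $t\in\mathcal T$. Give active orders capacity $\Gamma$ and all other orders capacity 0. Set $Q_e=\Gamma T$ and $c\equiv1$.

Let $\nu_s$ be the number of active orders placed after period $s$. Put

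$$\Delta_s=1+\nu_s,\qquad V=\sum_s\Delta_s,\qquad V_{\min}=0,\qquad v=V_{\max}=V .$$

Let $\underline d_s=0$ for $s<T$ and $\underline d_T=V-\Gamma$. For any policy,

$$I_T=\Gamma+\sum_{t,e}x_{te}-\sum_s(1+\nu_s)z_s. \tag{12}$$

Consider the rule

$$x_{te}=z_1+\dots+z_{t-1}\quad(t\in\mathcal T),\qquad x_{te}=0\quad(t\notin\mathcal T). \tag{13}$$

It has $E\sum_{t\in\mathcal T}(t-1)$ nonzero coefficients. We show that it is the only feasible affine rule.

**Feasibility.** The capacity constraints hold on $\mathcal B_\Gamma$. For $t<T$ we have $I_t=V-\sum_{s\le t}\alpha_{ts}z_s$ with $1\le\alpha_{ts}\le\Delta_s$, so $I_t\in[0,V]$. By (12), $I_T=\Gamma-\sum_sz_s\in[0,V]$.

**Uniqueness.** Take any feasible affine rule. Its inactive orders vanish identically. At $z=0$, the constraint $I_{T-1}\le V$ forces every active order to vanish. So each active order $j=(t,e)$ has the form $x_j=\sum_{s<t}w_{js}z_s$.

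Let $z^{(t)}$ have its first $t-1$ coordinates equal to $\Gamma/(t-1)\in(0,1)$ and its other coordinates equal to 0. The capacity constraint at $z^{(t)}$ gives

$$\sum_{s<t}w_{js}\le t-1. \tag{14}$$

On the other hand, evaluate (12) at $z=(\Gamma/T,\dots,\Gamma/T)$. The constraint $I_T\ge0$ gives

$$\sum_{j,s}w_{js}\ \ge\ \sum_s\nu_s\ =\ E\sum_{t\in\mathcal T}(t-1).$$

So (14) is an equality for every active order, and $x_j$ attains its capacity at $z^{(t)}$.

For distinct $s,s'<t$, we can move a small amount from coordinate $s$ of $z^{(t)}$ to coordinate $s'$, or the reverse, without leaving the budget set. Neither move can increase $x_j$, so $w_{js}=w_{js'}$. Equality in (14) now gives $w_{js}=1$ for all $s<t$. This is the rule (13). ∎

### 5.2 Upper bound

We adapt the extreme-point count of Lu and Sturt [2, Lemmas 2 and 3] to the orders that cannot observe the budget constraint.

The affine problem is a feasible linear program with objective bounded below, so it has an optimal rule. Call an order $(t,e)$ *early* if $t\le\Gamma+1$. We leave all other orders unchanged. They have at most $E\sum_{t=\Gamma+2}^Tt$ nonzero coefficients.

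Put $\xi_s=2z_s-1$. As $d$ ranges over $\mathcal B_\Gamma$, the vector $(\xi_1,\dots,\xi_\Gamma)$ ranges over the whole cube $[-1,1]^\Gamma$. Write each early order $j=(t,e)$ of the optimal rule as

$$x_j=u_j+\sum_{s<t}w^*_{js}\xi_s .$$

We keep $u$ fixed and vary the early slopes $w$. For $s\le t\le\Gamma$, the coefficient of $\xi_s$ in $I_t$ is

$$\sigma_{ts}(w)=\sum_{s<\ell\le t}\ \sum_e w_{(\ell,e),s}-\Delta_s/2 .$$

The constant term of $I_t$ does not depend on $w$.

Let $P$ be the set of all $w$ satisfying the following two conditions.

**(a)** Each $w_{js}$ and each $\sigma_{ts}(w)$ is zero or has the same sign as at $w^*$. In particular, it is zero if it is zero at $w^*$.

**(b)** The following quantities have the same values as at $w^*$:

- $\sum_s|w_{js}|$, for each early order $j$;
- $\sum_{s\le t}|\sigma_{ts}(w)|$, for each $t\le\Gamma$;
- $\sum_t w_{(t,e),s}$, for each $e$ and each $s\le\Gamma$;
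- $\sum_jc_jw_{js}$, for each $s\le\Gamma$.

Given (a), condition (b) is a system of $\rho=2E\Gamma+E+2\Gamma$ linear equations. So $P$ is a nonempty polytope.

Every $w\in P$ gives a feasible and optimal affine rule. The first two families in (b) preserve the ranges of the early orders and of $I_1,\dots,I_\Gamma$. The last two preserve, as functions of $d$, each factory's total production, each $I_t$ with $t\ge\Gamma+1$, and the total cost.

Let $w$ be a vertex of $P$. Let $K_s$ be the number of nonzero entries $w_{js}$ with second index $s$, and put $K=\sum_sK_s$.

Fix $s$. Let $t_1<\dots<t_q$ be the times $t\in\{s+1,\dots,\Gamma\}$ with $\sigma_{ts}(w)=0$, and put $t_0=s$. (Note that $\sigma_{ss}=-\Delta_s/2\neq0$.) For $1\le i\le q$, let the $i$th *block* consist of the nonzero entries $w_{(\ell,e),s}$ with $t_{i-1}<\ell\le t_i$.

Every block after the first sums to zero, so it is empty or has at least two entries. Hence at most $(K_s+1)/2$ blocks are nonempty. Summing over $s$, there are at most $(K+\Gamma)/2$ nonempty blocks.

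Suppose that $K>\rho+(K+\Gamma)/2$. Then there is a nonzero vector $h$, supported on the support of $w$, that sums to zero on every block and satisfies the homogeneous versions of the $\rho$ equations. Adding a multiple of $h$ leaves every vanishing $w_{js}$ and $\sigma_{ts}$ at zero. Thus $w\pm\varepsilon h\in P$ for small $\varepsilon>0$, which is impossible at a vertex. Therefore

$$K\le2\rho+\Gamma=4E\Gamma+2E+5\Gamma .$$

Returning from $\xi$ to $d$ does not change which slopes are nonzero. Adding the $E(\Gamma+1)$ early intercepts gives at most

$$5E\Gamma+3E+5\Gamma\le5(E+1)(\Gamma+1)$$

nonzero early coefficients. This proves the upper bound. Both bounds in the theorem equal $\frac E2(T^2-\Gamma^2)+O(ET)$. ∎

### 5.3 A correction to the budget bound of Lu and Sturt

Theorem 3 in the arXiv text of [2] states the bound $2+8E+10T+6ET+12kT$, where $k=T-\Gamma$. It does not hold for all $E$. For $E=T=100$ and $\Gamma=10$ it equals 169,802, whereas the unique feasible affine rule (13) has 479,600 nonzero coefficients.

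In their proof, the equation families (EASY-4c-ii-LB) and (EASY-4c-ii-UB) are each counted as $kT$ equations, although they are also indexed by the factory. Theorem 3 above shows that the last term must have order $kET$. Their bound (1) for the box is not affected.
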